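# Exact self-trapping threshold of three-dimensional solitons in a spin-orbit-coupled spin-1 condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact threshold for self-trapping of a three-dimensional spin-1 Bose-Einstein condensate with isotropic spin-orbit coupling in the mean-field model. Let $k_{\rm SO}$ be the wave number of the coupling, and let $a$ be the smaller of the scattering lengths $(a_0+2a_2)/3$ and $a_2$. A self-bound soliton requires $a<0$ and more than $1/(2\pi k_{\rm SO}|a|)$ atoms. Orbitally stable solitons exist in an explicit interval that starts at this number. The $(-1,0,+1)$ vortex-bright soliton has a strictly higher threshold. Near the onset, the ground state is helical for polar interaction and becomes fully magnetized for ferromagnetic interaction. The results follow from a new sharp Fourier extension inequality for vector fields of definite helicity.

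## I. Introduction

A bright soliton is a wave packet held together by its own nonlinearity. In three-dimensional (3D) free space, a single-component Bose-Einstein condensate (BEC) with contact interaction has no stable soliton, since the packet either spreads or collapses.

Spin-orbit (SO) coupling changes this by moving the minimum of the dispersion to nonzero momentum. Synthetic SO coupling has been realized in pseudo-spin-1/2 and spin-1 gases [1], and an isotropic 3D coupling has been proposed [2].

Zhang *et al.* [3] predicted metastable 3D solitons in a pseudo-spin-1/2 BEC, and their variational treatment gave no minimum atom number. Gautam and Adhikari [4] studied the spin-1 BEC variationally and numerically. They reported metastable vortex-bright solitons for attractive interaction, stable ones for repulsive interaction, and an axisymmetric $(-1,0,+1)$ ground state in the polar domain. Recent work has extended such studies to lattices and atomic-molecular condensates [5]. The closest published rigorous results that we know concern a scalar fourth-order equation whose dispersion is also minimal on a sphere. For it, Fernández *et al.* [6] used the Stein-Tomas inequality to obtain a positive threshold in terms of an unevaluated best constant, and Lenzmann and Weth [7] proved symmetry breaking.

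In this paper, we determine the threshold of the spin-1 model of Ref. [4] exactly, for all scattering lengths. The main step is a sharp Stein-Tomas inequality for waves in the lowest band. Its constant is one half of the scalar constant found by Foschi [8]. Unlike the scalar constant, it is not attained, and is approached by narrow beams.

This difference decides the shape of the soliton. Close to threshold the ground state selects an axis in momentum space, and it is not the $(-1,0,+1)$ soliton. We also show that a repulsive condensate has no local energy minimum at all. These two findings correct conclusions of Ref. [4].

The plan is as follows. Section II contains the model and the statement of the results. The sharp inequality and its consequences are derived in Sec. III. We obtain the threshold in Sec. IV A, treat vortex-bright solitons in Sec. IV B, and find the structure of the ground state in Sec. IV C. Section V is a summary.

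## II. Spin-orbit-coupled BEC soliton

### A. Mean-field equations

The Gross-Pitaevskii (GP) equations of Ref. [4] are the Hamiltonian flow of the energy per atom

$$
E=\int\Big[\tfrac12|\nabla\psi|^2+\gamma\,\psi^\dagger(\mathbf p\cdot\boldsymbol\Sigma)\psi+\tfrac12\big(c_0n^2+c_1|\mathbf F|^2\big)\Big]d\mathbf r ,\qquad \|\psi\|_2=1 .
$$

Here $\boldsymbol\Sigma$ are the spin-1 matrices, $n=|\psi|^2$, $\mathbf F=\psi^\dagger\boldsymbol\Sigma\psi$, and $\|\cdot\|_p$ is the $L^p$ norm. We take $\gamma>0$. For $N$ atoms and length unit $l_0$,

$$
c_0=\frac{4\pi N(a_0+2a_2)}{3l_0},\qquad c_1=\frac{4\pi N(a_2-a_0)}{3l_0},\qquad k_{\rm SO}=\frac{\gamma}{l_0}.
$$

The interaction is polar for $c_1>0$ and ferromagnetic for $c_1<0$.

We use the Cartesian components $\psi_x=(\psi_{-1}-\psi_{+1})/\sqrt2$, $\psi_y=-i(\psi_{+1}+\psi_{-1})/\sqrt2$ and $\psi_z=\psi_0$. Then $\mathbf p\cdot\boldsymbol\Sigma=\nabla\times$, $\mathbf F=-i\psi^*\times\psi$ and $|\mathbf F|^2=n^2-|\psi\cdot\psi|^2$. The dot product involves no complex conjugation. Measuring lengths in units of $1/\gamma$ gives

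$$
\mathcal E\equiv1+\frac{2E}{\gamma^2}=K-W,\qquad K=\langle\psi,L\psi\rangle,\qquad W=-\gamma\int\big(c_0n^2+c_1|\mathbf F|^2\big),
$$

where $L=-\nabla^2+2\nabla\times+1$. Since $0\le|\mathbf F|\le n$,

$$
W\le g\|\psi\|_4^4,\qquad g\equiv\gamma\max(-c_0,-c_0-c_1)=-4\pi Nk_{\rm SO}\,a, \tag{1}
$$

with $a=\min\{(a_0+2a_2)/3,\;a_2\}$.

At momentum $\mathbf k=k\omega$ with $|\omega|=1$, the eigenvalues of $L$ are $(k-1)^2$, $k^2+1$ and $(k+1)^2$. The lowest band consists of the vectors $f$ with

$$
i\omega\times f=-f, \tag{2}
$$

and we denote the projector onto it by $\Pi(\omega)$. For $\omega=\hat z$ it is spanned by $\mathbf e=(\hat x-i\hat y)/\sqrt2$. Thus $K>0$ for every nonzero $\psi\in H^1$, and the infimum of $K$ over normalized states is zero. Because $L$ is real, $K(\psi)=K({\rm Re}\,\psi)+K({\rm Im}\,\psi)$.

A state of type $(-1,0,+1)$ has $\psi_{m_f}\propto e^{-im_f\phi}$, that is, total angular momentum $J_z=0$. Equivalently, the vector field $\psi$ is invariant under rotations about the $z$ axis.

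### B. Self-bound soliton

A cloud can lower its energy per atom toward $-\gamma^2/2$, or $\mathcal E=0$, simply by spreading. We therefore call $\psi$ a *self-bound soliton* if it is a local minimum of $\mathcal E$ among normalized states in $H^1$ and has $\mathcal E<0$.

Every local minimum has $K\le1$. To see this, put $T=\|\nabla\psi\|_2^2$ and $S=\langle\psi,\nabla\times\psi\rangle$. The energy of $\lambda^{3/2}\psi(\lambda\mathbf r)$ is $\lambda^2T+2\lambda S+1-\lambda^3W$. A minimum at $\lambda=1$ requires $2T+2S=3W$ and $3W\le T$, so that $K=1+3W-T\le1$.

All local minima thus lie in the well

$$
\mathcal B=\{\psi:\ \|\psi\|_2=1,\ K\le4/3\}.
$$

By a *ground state* we mean a minimizer of $\mathcal E$ in $\mathcal B$.

We will use the sharp Gagliardo-Nirenberg inequality [9],

$$
\|\varphi\|_4^4\le\frac{4}{3\sqrt3\,M}\|\varphi\|_2\|\nabla\varphi\|_2^3 . \tag{3}
$$

Here $M=\|\varphi_0\|_2^2$, where $\varphi_0$ is the positive decaying solution of $\nabla^2\varphi_0-\varphi_0+\varphi_0^3=0$. Hölder's inequality and the sharp Sobolev inequality [10] give $M\ge\pi^2$, and the known numerical value is $M\approx18.9$ [11]. We define

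$$
g_1=\tfrac13(7/5)^{3/2}M,
$$

so that $g_1>5.4$ rigorously and $g_1\approx10.4$.

**Theorem 1 (threshold).**

(a) For $g\le2$ there is no self-bound soliton. For $g\le1$ there is no local minimum of any energy.

(b) For $2<g\le g_1$ a ground state exists and is a self-bound soliton. The set of ground states is orbitally stable.

By Eq. (1), the threshold atom number is

$$
N_c=\frac1{2\pi k_{\rm SO}|a|}\qquad(a<0). \tag{4}
$$

**Theorem 2 (vortex-bright soliton).** There is a universal number $g_v>2$ such that, for $g<g_v$, every $(-1,0,+1)$ state in $\mathcal B$ has $\mathcal E>0$. If $-\gamma c_0>75/32$ and $g\le g_1$, there is a stationary $(-1,0,+1)$ soliton with $\mathcal E<0$. Hence $2<g_v\le75/32$.

**Theorem 3 (ground state).** Let $\psi$ be a ground state with $2<g\le g_1$, and let $\hat\psi$ be its unitary Fourier transform.

(a) If $c_1>0$, then $\psi$ is real up to a constant phase, so $\mathbf F\equiv0$. If in addition $g<g_v$, it is not an eigenstate of the total angular momentum about any axis.

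(b) As $g\downarrow2$ at fixed scattering lengths, $K\to0$ and there are unit vectors $\mathbf n$ such that $\int|\mathbf n\times\omega|^2|\hat\psi|^2d\mathbf k\to0$.

(c) If $c_1<0$, then $|\int\mathbf F\,d\mathbf r|\to1$ in the same limit.

## III. Analytical procedure

### A. Sharp inequality for the lowest band

For $f\in L^2(S^2;\mathbb C^3)$ with norm $\|f\|$, let

$$
u(\mathbf r)=\int_{S^2}f(\omega)e^{i\omega\cdot\mathbf r}d\sigma .
$$

Foschi [8] proved that $\|u\|_4^4\le16\pi^4\|f\|^4$ for scalar $f$, with equality for constants. Applied to each component, this gives the same bound for arbitrary vector $f$. If $f$ obeys Eq. (2), then $u$ is a Beltrami field, $\nabla\times u=-u$, and more is true.

**Lemma 1.** *If $f\ne0$ obeys Eq. (2), then*

$$
\|u\|_4^4<8\pi^4\|f\|^4, \tag{5}
$$

*and the constant is optimal. If $u$ is real, then*

$$
\|u\|_4^4\le8\pi^4\iint\Big(1-\frac{|\omega\times\omega'|^2}{80}\Big)|f(\omega)|^2|f(\omega')|^2d\sigma\,d\sigma' . \tag{6}
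$$

We start from the quadrilinear form and the weighted Cauchy-Schwarz step of Ref. [8], and use the spinor notation familiar from scattering amplitudes [12]. The new ingredients are the cancellation in Eq. (8) and the weights in Eq. (9).

*Reduction to real fields.* The real and imaginary parts $u_R,u_I$ of $u$ have the densities $f_R=[f(\omega)+f(-\omega)^*]/2$ and $f_I=[f(\omega)-f(-\omega)^*]/2i$. Both obey Eq. (2), and $\|f_R\|^2+\|f_I\|^2=\|f\|^2$. Since $\|u\|_4^2\le\|u_R\|_4^2+\|u_I\|_4^2$, Eq. (5) follows from Eq. (6).

*The four-wave amplitude.* Let $u$ be real, so that $|f|$ is even, and write $f_j=f(\omega_j)$. By Plancherel's theorem and symmetrization,

$$
\|u\|_4^4=\frac{(2\pi)^3}{3}\int A\,d\Lambda,\qquad d\Lambda=\delta\Big(\sum_{j=1}^4\omega_j\Big)\prod_{j=1}^4d\sigma_j, \tag{7}
$$

where

$$
A=(f_1\cdot f_2)(f_3\cdot f_4)+(f_1\cdot f_3)(f_2\cdot f_4)+(f_1\cdot f_4)(f_2\cdot f_3).
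$$

The integral converges absolutely by the scalar inequality. Put $s_j=(1+\omega_1\cdot\omega_{j+1})/2$ for $j=1,2,3$. On the support of $\Lambda$ we have $s_1+s_2+s_3=1$, and permutations of the $\omega_j$ permute the $s_j$.

Equation (2) implies $f_j\cdot f_j=0$, so we can write

$$
f_j=\big(\alpha_j^2-\beta_j^2,\ i(\alpha_j^2+\beta_j^2),\ -2\alpha_j\beta_j\big)/\sqrt2 .
$$

Then $f_i\cdot f_j=-[ij]^2$, where $[ij]=\alpha_i\beta_j-\alpha_j\beta_i$. Hence $A=X_1^2+X_2^2+X_3^2$, with

$$
X_1=[12][34],\qquad X_2=[13][42],\qquad X_3=[14][23],\qquad X_1+X_2+X_3=0 .
$$

Rotating $\mathbf e$ shows that $|f_i\cdot f_j|=|f_i||f_j|(1-\omega_i\cdot\omega_j)/2$. For unit vectors $f_j$, the complex numbers $X_j$ therefore form a triangle with sides $1-s_j$.

Let $P=s_1s_2+s_2s_3+s_3s_1$ and $Q=s_1s_2s_3$. The triangle has semiperimeter 1, so its area is $\sqrt Q$ by Heron's formula. Consequently

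$$
|A|^2=\Big(\sum_j|X_j|^2\Big)^2-4\sum_{i<j}({\rm Im}\,X_iX_j^*)^2=4(1-P)^2-48Q .
$$

In general, then,

$$
|A|=2\sqrt{(1-P)^2-12Q}\;|f_1||f_2||f_3||f_4| . \tag{8}
$$

*The weights.* The square root in Eq. (8) is at most $1-P-6Q/(1-P)$, and hence at most

$$
1-P-6Q(1+P)=w_1+w_2+w_3,\qquad w_1=s_1^3\,(7-10s_1+4s_1^2-7s_2s_3), \tag{9}
$$

with $w_2,w_3$ obtained cyclically. This identity follows from Newton's formulas

$$
\begin{aligned}
\textstyle\sum s_j^2&=1-2P, & \textstyle\sum s_j^4&=1-4P+2P^2+4Q,\\
\textstyle\sum s_j^3&=1-3P+3Q, & \textstyle\sum s_j^5&=1-5P+5P^2+5Q-5PQ .
\end{aligned}
$$

The weights are nonnegative, because $s_2s_3\le(1-s_1)^2/4$.

By symmetry, the three weights contribute equally to Eq. (7). In the $w_1$ term we use $2|f_1||f_2||f_3||f_4|\le|f_1|^2|f_2|^2+|f_3|^2|f_4|^2$, and the two resulting integrals are equal.

For fixed $\omega_1,\omega_2$, the vectors $-\omega_3,-\omega_4$ are the ends of a diameter of the circle on $S^2$ that has $\omega_1,\omega_2$ as a diameter. The measure is uniform in the angle $\alpha$ between the two diameters, and has total mass $2\pi/|\omega_1+\omega_2|=\pi/\sqrt{s_1}$. Moreover, $s_2s_3=(1-s_1)^2\sin^2\alpha/4$. Writing $\langle\cdot\rangle_\alpha$ for the average over $\alpha$, we obtain

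$$
\|u\|_4^4\le16\pi^4\iint h(s_1)|f_1|^2|f_2|^2d\sigma_1d\sigma_2, \tag{10}
$$

$$
h(s)=s^{-1/2}\langle w_1\rangle_\alpha=s^{5/2}\Big[s^2+4s(1-s)+\tfrac{49}{8}(1-s)^2\Big].
$$

*A one-variable estimate.* As $|f|$ is even, $2h(s)$ may be replaced by $H=h(s)+h(1-s)$. Put $x=\sqrt{s(1-s)}=|\omega_1\times\omega_2|/2\le1/2$. Using $\sqrt s+\sqrt{1-s}=\sqrt{1+2x}$, we find

$$
H=\sqrt{1+2x}\,(1-x+bx^2),\qquad b=1-2x+\tfrac{25}8x^2\ge\tfrac{17}{25}.
$$

On $[0,1/2]$ we have $\sqrt{1+2x}\le1+x-x^2/3$ and $1-x+bx^2\ge2/3$. Therefore

$$
H\le1+x^2\Big(-x+\tfrac98x^2+\tfrac{25}8x^3-\tfrac29\Big).
$$

The cubic in parentheses is convex, with end values $-2/9$ and $-29/576$. So $H\le1-x^2/20$, which proves Eq. (6).

*Optimality.* We concentrate a Gaussian at one point of the sphere, as in Refs. [13,14]. With $\mathbf r=(\boldsymbol\rho,z)$, let

$$
u_\delta=\frac{\delta}{2\pi^{3/2}}\int_{|\delta\mathbf q|<1/2}\mathbf e_\delta(\mathbf q)\,e^{-q^2/2}\,e^{i\delta\mathbf q\cdot\boldsymbol\rho+iz\sqrt{1-\delta^2q^2}}\,d^2q . \tag{11}
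$$

Here $\mathbf e_\delta=\mathbf e+O(\delta q)$ is a unit vector obeying Eq. (2) at $\omega=(\delta\mathbf q,\sqrt{1-\delta^2q^2})$. The density of $u_\delta$ has $\|f\|^2\to(2\pi)^{-2}$ as $\delta\to0$, so $8\pi^4\|f\|^4\to1/2$.

Let $U_\delta$ be the same integral without $\mathbf e_\delta$. The scalar inequality gives $\|u_\delta-\mathbf eU_\delta\|_4=O(\delta)$. At fixed $R=\delta\rho$ and $Z=\delta^2z$,

$$
\delta^{-2}|U_\delta|^2\to\frac{e^{-R^2/(1+Z^2)}}{\pi(1+Z^2)} .
$$

The square of this limit has integral $1/2$. Fatou's lemma and Eq. (5) now give $\|u_\delta\|_4^4\to1/2$, which completes the proof of Lemma 1.

### B. Bounds on the interaction energy

**Lemma 2.** *For $0<\kappa^2\le4/3$ and all $\psi\in H^1$,*

$$
\|\psi\|_4^2\le\frac{1-\kappa/20}{2\sqrt2\,\kappa}\big[K(\psi)+\kappa^2\|\psi\|_2^2\big]. \tag{12}
$$

By duality, Eq. (12) is equivalent to the bound $\langle\Phi,(L+\kappa^2)^{-1}\Phi\rangle\le C\|\Phi\|_{4/3}^2$ with the same constant $C$. Put $m=\sqrt{1+\kappa^2}$. The three eigenvalues of $L$ show that

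$$
(L+\kappa^2)^{-1}\le\frac1{k^2+m^2}+D(k)\Pi,\qquad D(k)=\frac1{(k-1)^2+\kappa^2}-\frac1{k^2+m^2}\ge0 .
$$

For the first term, Eq. (3) with $M\ge\pi^2$ and the weighted arithmetic-geometric mean inequality give

$$
\|\psi\|_4^2\le\frac{\|\nabla\psi\|_2^2+m^2\|\psi\|_2^2}{2\pi\sqrt m}.
$$

This term therefore contributes $1/(2\pi\sqrt m)$ to $C$.

We treat the second term sphere by sphere, as in Refs. [6,7]. Lemma 1, rescaled to radius $k$, reads

$$
\|u_k\|_4\le\Big(\frac k{8\pi^2}\Big)^{1/4}a_k, \tag{13}
$$

where

$$
u_k=(2\pi)^{-3/2}\int_{|\mathbf k|=k}\Pi\hat\psi\,e^{i\mathbf k\cdot\mathbf r}dS,\qquad a_k^2=\int_{|\mathbf k|=k}|\Pi\hat\psi|^2dS .
$$

Its dual form is $\int_{|\mathbf k|=k}|\Pi\hat\Phi|^2dS\le(k/8\pi^2)^{1/2}\|\Phi\|_{4/3}^2$. The required integrals are

$$
\int_0^\infty\frac{\sqrt k\,dk}{(k-1)^2+\kappa^2}=\frac\pi\kappa\sqrt{\frac{m+1}2},\qquad\int_0^\infty\frac{\sqrt k\,dk}{k^2+m^2}=\frac\pi{\sqrt{2m}} . \tag{14}
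$$

Adding the two contributions, we get

$$
2\sqrt2\,\kappa\,C\le\sqrt{\frac{m+1}2}-\Big(1-\frac2\pi\Big)\frac\kappa{\sqrt{2m}} .
$$

For $\kappa^2\le4/3$, the first term is at most $1+\kappa^2/8\le1+0.145\kappa$. The subtracted term is at least $0.207\kappa$. This proves Lemma 2.

For $\psi\in\mathcal B$ we choose $\kappa^2=K(\psi)$, and obtain the central bound

$$
\|\psi\|_4^4\le\tfrac12\big(1-\sqrt K/20\big)^2K . \tag{15}
$$

A second bound provides the barrier against collapse.

**Lemma 3.** *If $\|\psi\|_2^2\le3K/4$, then $\|\psi\|_4^4\le3K^2/(4g_1)$.*

We first show that

$$
K\ge\tfrac{14}{15}\big\|\nabla|\psi|\big\|_2^2-\tfrac23\|\psi\|_2^2 . \tag{16}
$$

The argument refines the double-twist estimate for cholesteric liquid crystals [15]. It suffices to treat real $\psi$, since $|\nabla|\psi||^2\le|\nabla|{\rm Re}\,\psi||^2+|\nabla|{\rm Im}\,\psi||^2$. The identity $\|\nabla\psi\|_2^2=\|\nabla\times\psi\|_2^2+\|\nabla\cdot\psi\|_2^2$ gives

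$$
K=\int\Big[\tfrac45|\nabla\psi|^2+\tfrac15|\nabla\times\psi|^2+\tfrac15(\nabla\cdot\psi)^2+2\psi\cdot\nabla\times\psi+|\psi|^2\Big].
$$

At a given point, take the third axis along $\psi$ and put $G_{ij}=\partial_i\psi_j$, so that $\partial_i|\psi|=G_{i3}$. With $\tau=G_{12}-G_{21}$ and $d=G_{11}+G_{22}$, the integrand is at least the sum of

$$
\begin{aligned}
&\tfrac35\tau^2+2\tau|\psi|+|\psi|^2\ge-\tfrac23|\psi|^2,\\
&\tfrac45(G_{i3}^2+G_{3i}^2)+\tfrac15(G_{i3}-G_{3i})^2\ge\tfrac{24}{25}G_{i3}^2\qquad(i=1,2),\\
&\tfrac45G_{33}^2+\tfrac25d^2+\tfrac15(G_{33}+d)^2\ge\tfrac{14}{15}G_{33}^2 .
\end{aligned}
$$

This proves Eq. (16). Under the hypothesis of the lemma it gives $\|\nabla|\psi|\|_2^2\le45K/28$. Equation (3) applied to $|\psi|$ then gives Lemma 3.

## IV. Analytical results

### A. Threshold and stable solitons

*Absence of solitons.* Equations (1) and (15) give $\mathcal E>0$ throughout $\mathcal B$ when $g\le2$. As every local minimum lies in $\mathcal B$, there is no self-bound soliton.

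Now let $\psi$ be any local minimum, and let $\chi$ be a normalized state. Consider the normalized multiple of $\sqrt{1-t}\,\psi+\sqrt t\,\chi(\mathbf r-\mathbf y)$. As $|\mathbf y|\to\infty$, its energy tends to

$$
(1-t)K(\psi)-(1-t)^2W(\psi)+tK(\chi)-t^2W(\chi).
$$

The derivative at $t=0$ must be nonnegative, and $K(\chi)$ can be arbitrarily small. Hence $K(\psi)\le2W(\psi)$. By Eqs. (1) and (15), this is impossible for $g\le1$. This proves Theorem 1(a).

In particular, the repulsive example $c_0=0.05$, $c_1=0$, $\gamma=2$ of Ref. [4] has $g=-0.1$. In infinite space it has neither a stable nor a metastable energy minimum. The variational energy there was compared with $E=0$, whereas the continuum begins at $E=-\gamma^2/2$.

*Binding for $g>2$.* If $Lv=0$ and $\eta$ is a real, exponentially decaying envelope, integration by parts gives

$$
K(\eta v)=\int|\nabla\eta|^2|v|^2 . \tag{17}
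$$

We take $v=u_\delta$ from Eq. (11) when $c_1\le0$, and $v=\sqrt2\,{\rm Re}\,u_\delta$ when $c_1>0$. The field $\mathbf eU_\delta$ has $|\mathbf F|=n=|U_\delta|^2$. The field $\sqrt2\,{\rm Re}(\mathbf eU_\delta)$ has $\mathbf F=0$ and, since $\mathbf e\cdot\mathbf e=0$, again $n=|U_\delta|^2$. In both cases $W(v)\to g/2$ as $\delta\to0$. By Plancherel's theorem, $\int|v|^2d^2\rho\to1$ uniformly in $z$.

Let $\psi$ be the normalized multiple of $\sqrt\kappa\,e^{-\kappa|z|}v$. Equation (17) gives $K=\kappa^2$. Letting first $\kappa\to0$ and then $\delta\to0$, we find

$$
\mathcal E/\kappa^2\to1-g/2 .
$$

Hence $\mathcal E_0\equiv\inf_{\mathcal B}\mathcal E$ is negative for every $g>2$. It is finite because $\mathcal B$ is bounded in $H^1$.

*Existence and stability.* The remaining steps follow the concentration-compactness method [16–18]. Let $2<g\le g_1$. Any $\varphi$ with $p=\|\varphi\|_2^2\le1$ and $K(\varphi)\le4/3$ satisfies

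$$
K(\varphi)-W(\varphi)\ge p^2\mathcal E_0 . \tag{18}
$$

Indeed, if $K(\varphi)\ge4p/3$, the left side is nonnegative by Lemma 3. Otherwise $\tilde\varphi=\varphi/\sqrt p$ lies in $\mathcal B$, and the left side equals $pK(\tilde\varphi)-p^2W(\tilde\varphi)\ge p^2\mathcal E(\tilde\varphi)$. Lemma 3 also shows that $\mathcal E\ge0$ on the rim $K=4/3$ of $\mathcal B$.

Let $\psi_j$ be a minimizing sequence in $\mathcal B$. Since $\mathcal E_0<0$, the norms $\|\psi_j\|_4$ stay away from zero. By Lions' lemma [16], after translations a subsequence converges weakly in $H^1$ and almost everywhere to some $\psi\neq0$. Put $p=\|\psi\|_2^2$.

The squared norm and $K$ split asymptotically between $\psi$ and $\psi_j-\psi$. So does $W$, by the Brezis-Lieb lemma [17]. Applying Eq. (18) to both parts gives

$$
\mathcal E_0\ge[p^2+(1-p)^2]\,\mathcal E_0,
$$

which forces $p=1$. The sequence then converges in $L^2$ and $L^4$, so $\psi$ is a ground state. It follows that $K(\psi_j)\to K(\psi)$, and the convergence holds in $H^1$. The ground state is not on the rim, so it is a self-bound soliton.

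Consider now a solution of the GP equations that is continuous in $H^1$ and conserves norm and energy. If it is normalized and starts close to a ground state, it has $\mathcal E<0$ and cannot cross the rim. Since minimizing sequences are compact up to translations, it stays close in $H^1$ to the set of ground states [18]. This is the orbital stability asserted in Theorem 1(b), whose proof is now complete.

We record one more consequence of Eq. (15). If $\psi\in\mathcal B$ has $\mathcal E\le0$, then $(1-\sqrt K/20)^2\ge2/g$, and so

$$
\sqrt K\le5(g-2),\qquad|\mathcal E|\le\tfrac{25}2(g-2)^3 . \tag{19}
$$

### B. Axisymmetric vortex-bright soliton

We first show that, for fields with $J_z=0$, Eq. (5) holds with a constant $8\pi^4\beta$, where $\beta<1$. Taking real and imaginary parts preserves the symmetry, so it is enough to treat real $u$. Suppose, to the contrary, that a sequence of such fields has $\|f\|=1$ and $\|u\|_4^4\to8\pi^4$.

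The probability measure $d\mu=|f|^2d\sigma$ is even and axisymmetric. Keeping only the $z$ component of $\omega\times\omega'$ in Eq. (6) gives $\int\sin^2\theta\,d\mu\to0$. Thus $\mu$ concentrates in shrinking caps about the two poles, with half of its weight in each.

The density has the form $f=\ell(\theta)\epsilon(\omega)$, with $\epsilon=(\hat\theta-i\hat\phi)/\sqrt2$. Let $A_\epsilon$ be the amplitude $A$ formed from $\epsilon$. The reflection $y\to-y$ preserves $\Lambda$ and all factors $\ell(\theta_j)$, and it conjugates $A_\epsilon$. We may therefore replace $A_\epsilon$ by its real part in Eq. (7). Put $\chi=|{\rm Re}\,A_\epsilon|/|A_\epsilon|$, which is symmetric in the four directions. The derivation of Eq. (10) now gives

$$
\|u\|_4^4\le16\pi^4\iint s_1^{-1/2}\langle w_1\chi\rangle_\alpha\,d\mu\,d\mu . \tag{20}
$$

Pairs in opposite caps contribute $o(1)$, because $h(0)=0$. Pairs in the same cap have total weight $1/2+o(1)$, and for them $s_1\to1$ and $w_1\to1$.

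By symmetry, consider the north cap. Let $\zeta_1,\dots,\zeta_4$ be the projections of $\omega_1,\omega_2,-\omega_3,-\omega_4$ on the $xy$ plane, written as complex numbers. Near the pole $\epsilon=e^{i\phi}\mathbf e+O(\theta)$, and always $\epsilon(-\omega)=\epsilon(\omega)^*$. Hence $A_\epsilon/2$ equals the phase factor of $\zeta_1\zeta_2/(\zeta_3\zeta_4)$, up to $o(1)$.

Write $\zeta_{1,2}=V\pm Y$. The circle is nearly horizontal, so $\zeta_{3,4}=V\pm Y[e^{i\alpha}+o(1)]$. The relative azimuth of $\omega_1$ and $\omega_2$ is uniformly distributed, and $|V|\le|Y|$ for half of its values. For those values,

$$
\zeta_3\zeta_4=-Y^2[\xi-\lambda+o(1)],\qquad \xi=e^{2i\alpha},\qquad\lambda=V^2/Y^2,\qquad|\lambda|\le1 .
$$

The squared phase factor of $\xi-\lambda$ is $\xi(\xi-\lambda)/(1-\lambda^*\xi)$. It is holomorphic in the unit disk and vanishes at the origin, so its mean over $\alpha$ is zero. It follows that $\langle\chi^2\rangle_\alpha\to1/2$. The convergence is uniform in $\lambda$, since the arc on which $|\xi-\lambda|$ is small is uniformly short.

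Using $\chi\le1$ for the other azimuths, Eq. (20) gives

$$
\limsup\|u\|_4^4\le8\pi^4\,\frac{1+2^{-1/2}}2<8\pi^4 ,
$$

which is a contradiction. So $\beta<1$.

We now repeat the proof of Lemma 2 for $J_z=0$. The dual function $\Phi$ may be averaged over rotations, which does not increase its $L^{4/3}$ norm. The contribution of $D(k)\Pi$ then gains a factor $\sqrt\beta$, and

$$
\|\psi\|_4^4\le\tfrac12\big[\sqrt\beta+O(\sqrt K)\big]^2K .
$$

Together with Eq. (19), this excludes $\mathcal E\le0$ when $g-2$ is small. This is the first assertion of Theorem 2.

For the second assertion we take $f=\Pi(\omega)\hat z$. It gives a real $J_z=0$ field $u$, the spherical Chandrasekhar-Kendall field [19], and has $\|f\|^2=4\pi/3$. Averaging $f_1\cdot f_2$ over the circle $\omega_1+\omega_2=\mathbf q$ gives, for $q<2$,

$$
\iint f_1\cdot f_2\,\delta(\mathbf q-\omega_1-\omega_2)\,d\sigma_1d\sigma_2=\frac{\pi}{2q}\Big(1-\frac{q^2}4\Big)^2\Big(1+\frac{q_z^2}{q^2}\Big).
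$$

The square of this function has integral $1024\pi^3/675$. Hence

$$
\|u\|_4^4=\tfrac{64}{75}\,8\pi^4\|f\|^4 .
$$

By stationary phase, $u(r\omega)=(2\pi/ir)[e^{ir}f(\omega)-e^{-ir}f(-\omega)]+O(r^{-2})$. Therefore $\|e^{-\kappa r}u\|_2^2\sim4\pi^2\|f\|^2/\kappa$ as $\kappa\to0$. By Eq. (17), the normalized multiple of $e^{-\kappa r}u$ has $K=\kappa^2$ and

$$
\mathcal E/\kappa^2\to1+\tfrac{32}{75}\gamma c_0 .
$$

This is negative when $-\gamma c_0>75/32$.

The compactness argument of Sec. IV A applies within the class $J_z=0$. The points at which $|\psi_j|$ concentrates stay at bounded distance from the axis, because otherwise their rotated copies would carry unbounded norm. Only translations along $z$ are therefore needed. The gradient of $\mathcal E$ at a symmetric state is symmetric, so the minimizer is a stationary solution of the full GP equations. This proves Theorem 2.

### C. Asymmetric solitons

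*Polar interaction.* Let $c_1>0$ and let $\psi$ be a ground state. The quantity $K({\rm Re}\,\psi)-K(\psi)\|{\rm Re}\,\psi\|_2^2$ changes sign when $\psi$ is multiplied by $i$. We choose the constant phase so that it vanishes.

If neither the real nor the imaginary part is zero, then $\psi=\sqrt p\,\varphi_R+i\sqrt{1-p}\,\varphi_I$, with $0<p<1$ and real $\varphi_R,\varphi_I\in\mathcal B$. Direct substitution gives

$$
\mathcal E(\psi)=p\,\mathcal E(\varphi_R)+(1-p)\mathcal E(\varphi_I)+p(1-p)\int\Big[g\big(|\varphi_R|^2-|\varphi_I|^2\big)^2+4\gamma c_1|\varphi_R\times\varphi_I|^2\Big].
$$

So $\varphi_R$ and $\varphi_I$ are both ground states, and $\varphi_R=\pm\varphi_I$ at each point. They solve an elliptic system with polynomial nonlinearity and are therefore real analytic [20]. The sign is thus the same everywhere, and $\psi$ is real up to a constant phase.

Rotations map real fields to real fields, so a real eigenstate of an angular momentum component has eigenvalue zero. For $g<g_v$ this is excluded by Theorem 2, applied to the axis in question. This proves Theorem 3(a).

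*Near equality on the sphere.* Suppose that $f$ obeys Eq. (2), $\|f\|=1$ and $\|u\|_4^4\to8\pi^4$. We claim that there are unit vectors $\mathbf n$ with

$$
\int|\mathbf n\times\omega|^2|f|^2d\sigma\to0 . \tag{21}
$$

For real $u$ this follows from Eq. (6). The same is true if one of $f_R,f_I$ tends to zero. Otherwise, along a subsequence, both parts saturate Eq. (5), with axes $\mathbf n_R$ and $\mathbf n_I$, and $\int|u_R|^2|u_I|^2$ stays away from zero.

If the two axes stayed apart, we could restrict $f_R$ and $f_I$ to shrinking caps about $\pm\mathbf n_R$ and $\pm\mathbf n_I$, with negligible error. By the Cauchy-Schwarz inequality, $\int|u_R|^2|u_I|^2$ would be at most $o(1)$ plus $(2\pi)^3$ times the supremum of the convolution of the two cap measures. That convolution is $2\pi/|\omega_1+\omega_2|$ times the fraction of a circle lying in the caps. Both $|\omega_1+\omega_2|$ and the radius of the circle are bounded below, so it tends to zero. This contradiction proves Eq. (21).

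*Concentration of the ground state.* Let $g\downarrow2$ and put $\kappa^2=K(\psi)$. By Eq. (19), $\kappa\to0$. Equation (15) and $\mathcal E<0$ give $\|\psi\|_4^4\sim\kappa^2/2$. The part of $\psi$ in the two upper bands has $H^1$ norm at most $\kappa$, and is negligible in both $L^2$ and $L^4$. The remaining part is $\int u_k\,dk$, in the notation of Eq. (13).

Let $\Phi=|\psi|^2\psi/\|\psi\|_4^3$, which has unit $L^{4/3}$ norm. Define

$$
t_k=\frac{|\langle\Phi,u_k\rangle|}{(k/8\pi^2)^{1/4}a_k}\le1,\qquad d\nu=\frac{(k-1)^2+\kappa^2}{2\kappa^2}\,a_k^2\,dk .
$$

The measure $\nu$ has total mass at most 1. The Cauchy-Schwarz inequality and Eq. (14) give

$$
\|\psi\|_4-O(\kappa)\le\int\Big(\frac k{8\pi^2}\Big)^{1/4}a_kt_k\,dk\le[1+o(1)]\Big(\frac{\kappa^2}2\Big)^{1/4}\Big(\int t_k^2\,d\nu\Big)^{1/2}.
$$

Hence $t_k\to1$ uniformly outside a set of $\nu$-measure $o(1)$. Call the remaining radii good.

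For good $k$, the field $u_k$ nearly saturates Eq. (13), so Eq. (21) holds with some axis $\mathbf n_k$. By the uniform convexity of $L^4$, the field $u_k/\|u_k\|_4$ is also within $o(1)$ of $\psi/\|\psi\|_4$ in $L^4$, up to a phase.

The Fourier multiplier $\mathcal M_{\mathbf n}=|\mathbf n\times\omega|^2$ is a combination of second-order Riesz transforms, and is bounded on $L^4$ uniformly in $\mathbf n$. Equations (5) and (21) give $\mathcal M_{\mathbf n}u_k=|\mathbf n\times\mathbf n_k|^2u_k+o(\|u_k\|_4)$. Therefore

$$
\|\mathcal M_{\mathbf n}\psi\|_4/\|\psi\|_4=|\mathbf n\times\mathbf n_k|^2+o(1)
$$

for every good $k$. Choosing $\mathbf n$ to be one of the $\mathbf n_k$ shows that all these axes agree in the limit. Thus

$$
\int\big[(k-1)^2+\kappa^2\big]\,|\mathbf n\times\omega|^2\,|\Pi\hat\psi|^2d\mathbf k=o(\kappa^2), \tag{22}
$$

which proves Theorem 3(b).

For $c_1>0$, reality puts half of the atoms near each of the momenta $\pm\mathbf n$. With $\mathbf n=\hat z$, the corresponding plane waves superpose to the helix $(\cos z,\sin z,0)$.

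*Ferromagnetic interaction.* Let $c_1<0$ and take $\mathbf n=\hat z$. Let $\psi^\uparrow$ and $\psi^\downarrow$ be the lowest-band parts of $\psi$ with $k_z>0$ and $k_z<0$. Put $U^\uparrow=\mathbf e^*\cdot\psi^\uparrow$ and $U^\downarrow=\mathbf e\cdot\psi^\downarrow$.

The Fourier transforms of $\psi^\uparrow-\mathbf eU^\uparrow$ and $\psi^\downarrow-\mathbf e^*U^\downarrow$ are bounded by a constant times $|\mathbf n\times\omega||\Pi\hat\psi|$. Apply the scalar inequality on each sphere, and then the Cauchy-Schwarz inequality in $k$ with Eqs. (14) and (22). This shows that both differences are $o(\sqrt\kappa)$ in $L^4$. Hence

$$
\|\psi\|_4^4=\|\psi^\uparrow\|_4^4+\|\psi^\downarrow\|_4^4+\tfrac12\int|\psi\cdot\psi|^2+o(\kappa^2).
$$

Now $W=g\|\psi\|_4^4-\gamma|c_1|\int|\psi\cdot\psi|^2$, and $\gamma|c_1|/g$ is fixed. The condition $\mathcal E<0$ and Eq. (15) therefore give $\int|\psi\cdot\psi|^2=o(\kappa^2)$.

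Put $I_\uparrow=K(\psi^\uparrow)+\kappa^2\|\psi^\uparrow\|_2^2$, and define $I_\downarrow$ likewise. Then $I_\uparrow+I_\downarrow\le2\kappa^2$, while Eq. (12) gives

$$
I_\uparrow^2+I_\downarrow^2\ge4\kappa^4[1-o(1)].
$$

So one of the two is $o(\kappa^2)$, and the norm of that part tends to zero. The momentum distribution concentrates at a single point of the sphere. A lowest-band wave has spin $-\omega$, so $|\int\mathbf F\,d\mathbf r|\to1$. This proves Theorem 3(c).

## V. Summary

We have shown that self-trapping of the 3D SO-coupled spin-1 BEC sets in exactly at $N_c=1/(2\pi k_{\rm SO}|a|)$. The same formula holds in the polar and ferromagnetic domains, and it follows from the sharp inequality (5) for Beltrami fields. Orbitally stable solitons exist for $N_c<N\le g_1N_c/2\approx5.2N_c$. With the known value of $M$, this range includes the case $c_0=-10$, $c_1\ge0$, $\gamma=1$ studied in Ref. [4]. A repulsive condensate has no stable or metastable energy minimum.

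The $(-1,0,+1)$ vortex-bright soliton binds only at a strictly larger atom number, which is at most $75N_c/64$ in the polar domain. Near $N_c$ the ground state is instead helical for polar interaction, and tends to full magnetization for any ferromagnetic interaction.

We have not determined the exact collapse point, the value of $g_v$, or the symmetry of the ground state far above threshold. For $1<g\le2$, our results exclude self-bound solitons but not local minima lying above the continuum edge.
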